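\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\begin{document}

\title[Error bounds for Bessel functions of complex order]{Optimal error bounds for the large-argument expansions of the Hankel and Bessel functions of complex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every complex order $\nu$, the rays on which the remainder after $N$ terms of the large-$z$ expansion of $K_\nu(z)$ is bounded by the first neglected term. Such rays exist precisely when $|\Re\nu|\le N+\frac12$, and they fill a half-plane rotated through the angle $\arg((N+\frac12)^2-\nu^2)$. The extra factor in the bound of Nemes, which grows exponentially with $\Im\nu$, is thus not needed there. In the right half-plane we prove a sharp bound, valid for all $\nu$ and $N$, which improves on those of Olver and Nemes. For $|\nu|$ up to a constant multiple of $N$, we continue the estimates to the Stokes line with asymptotically best possible constants.
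\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec1}

Error bounds for the large-argument expansions of the Bessel functions come from two traditions. Integral representations were used by Schl\"afli, Watson \cite[Ch.~VII]{Watson}, Meijer \cite{Meijer} and Boyd \cite{Boyd}. This line of work culminated in the paper \cite{Nemes} of Nemes, whose bounds were later applied to the Lommel functions \cite{Lommel}. The differential equation was used by Weber and by Olver \cite{Olver1,Olver2}, and bounds of Olver's type are employed in rigorous numerical software \cite{Johansson}. For real order, the error is known to be at most the first neglected term in a half-plane. For complex order, both methods lose a factor that is at least exponential in $\Im\nu$. The purpose of this paper is to find out how much of this loss is real.

All the expansions in question reduce to that of $K_\nu(z)$ (see Appendix~\ref{appA}). For an integer $N\ge0$ and $|\arg z|<\frac{3\pi}2$, write
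\[
K_\nu(z)=\Big(\frac{\pi}{2z}\Big)^{\frac12}e^{-z}\bigg(\sum_{n=0}^{N-1}T_n+R_N(z,\nu)\bigg),\qquad
T_n=\frac{a_n(\nu)}{z^n}=\frac{(\frac12+\nu)_n(\frac12-\nu)_n}{n!\,(-2z)^n},
\]
where $(a)_s=\Gamma(a+s)/\Gamma(a)$. Throughout, we use the notation
\[
\nu=\sigma+i\tau,\qquad h=N+\tfrac12,\qquad q=h^2-\nu^2,\qquad \psi=\arg q,
\]
with the principal argument, and with $\psi=0$ if $q=0$. The first two neglected terms are related by
\begin{equation}\label{ratio}
T_{N+1}=-\frac{q}{2(N+1)z}\,T_N .
\end{equation}
If $|\sigma|\le h$, then $\Re q=h^2-\sigma^2+\tau^2$ and $|q|\ge2h|\tau|$, so that $|\psi|<\frac\pi2$ and $|\sin\psi|\le|\sigma|/h$.

Nemes \cite[Theorems 1.5 and 1.8, and Section 5]{Nemes} proved that, for $|\sigma|<h$,
\begin{equation}\label{nemes}
|R_N(z,\nu)|\le G\,|T_N|\times\begin{cases}1&\text{if } |\arg z|\le\frac\pi2,\\ \min\big(|\csc(\arg z)|,\,1+\chi(h)\big)&\text{if }\frac\pi2<|\arg z|\le\pi,\end{cases}
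\end{equation}
where
\[
G=\frac{\Gamma(h+\sigma)\Gamma(h-\sigma)}{|\Gamma(h+\nu)\Gamma(h-\nu)|},\qquad
\chi(h)=\pi^{\frac12}\frac{\Gamma(\frac h2+1)}{\Gamma(\frac h2+\frac12)}\sim\Big(\frac{\pi N}2\Big)^{\frac12}.
\]
His theorems are phrased in terms of Dingle's terminants, and for non-real $\nu$ they contain the same factor $G>1$. This factor grows like $|\tau|^{-2N}e^{\pi|\tau|}$ as $\tau\to\pm\infty$. Olver's bound \cite[\S10.40(iii)]{NIST} holds for all $\nu$. For $N\geq1$ and $|\arg z|\le\frac\pi2$ it reads
\begin{equation}\label{olver}
|R_N(z,\nu)|\le2\exp\big(|\nu^2-\tfrac14|/|z|\big)\,|T_N| .
\end{equation}

One would like to delete $G$ from \eqref{nemes}. Our main result shows that this is not permissible as it stands, but that it becomes so once the half-plane is rotated through the angle $\psi$.

\begin{theorem}\label{thm1}
Let $N$ be a non-negative integer and let $\nu$ be a complex number. Then
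\begin{equation}\label{main}
|R_N(z,\nu)|\le\frac{|a_N(\nu)|}{|z|^N},
\end{equation}
provided that $|\Re\nu|\le N+\frac12$ and $|\arg z-\psi|\le\frac\pi2$. Conversely, suppose that $2\nu$ is not an odd integer and that \eqref{main} holds at every point of a ray $\arg z=\varphi$, $|\varphi|\le\pi$. Then $|\Re\nu|\le N+\frac12$ and $|\varphi-\psi|\le\frac\pi2$.
\end{theorem}

By \eqref{ratio}, the condition on $z$ says that $\Re(T_{N+1}/T_N)\le0$. Theorem~\ref{thm1} is thus a complex form of the rule for alternating series. The half-plane always contains the positive axis, and for imaginary order it is the right half-plane. The constant $1$ is optimal, since $R_N/T_N\to1$ as $z\to\infty$.

The next theorem concerns the unrotated half-plane, and its first part places no restriction on $\nu$. Put
\[
E_N(x)={}_1F_1(1;N+1;x)=\sum_{n=0}^\infty\frac{x^n}{(N+1)_n}.
\]

\begin{theorem}\label{thm2}
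Let $N$ be a non-negative integer, let $\nu$ be any complex number, and let $d$ be the distance from $\nu^2$ to the half-line $(-\infty,h^2]$. Then, for $|\arg z|\le\frac\pi2$,
\begin{equation}\label{allnu}
|R_N(z,\nu)|\le E_N\Big(\frac{d}{2|z|}\Big)\,|T_N| .
\end{equation}
For no $N$ can $E_N$ be replaced by a function which is smaller at some positive point. If $|\Re\nu|\le h$, then, in the same half-plane, we also have
\begin{equation}\label{nine}
|R_N(z,\nu)|\le9^{|\Re\nu|}\,|T_N| .
\end{equation}
\end{theorem}

Since $d\le|\nu^2-\frac14|$ and $E_N(x)\le e^x$ for $x\geq0$, the bound \eqref{allnu} is always better than \eqref{olver}. For real $\nu$ with $|\nu|\le h$ we have $d=0$, and the classical result is recovered. In the strip $|\sigma|\le h$ we have $d=|q\sin\psi|$. Hence, if $|\sigma|<h$ and $|T_{N+1}|\le|T_N|$, the factor in \eqref{allnu} is at most $(1-|\sin\psi|)^{-1}\le h/(h-|\sigma|)$, however large $\Im\nu$ may be. No bound independent of $\Im\nu$, such as \eqref{nine}, exists on any ray in the left half-plane (Proposition~\ref{prop51}).

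We now leave the half-plane. The cosecant bound in \eqref{nemes} also survives the rotation without the factor $G$.

\begin{theorem}\label{thm3}
Let $N$ be a positive integer and let $\nu$ be a complex number such that $|\Re\nu|<h$ and
\begin{equation}\label{cond}
(N+1)^2\sin^2\psi\le4\cos\psi\,\big(N(2N+1)\cos\psi-|q|\big).
\end{equation}
Then, for $\frac\pi2<|\arg z-\psi|<\pi$,
\begin{equation}\label{csc}
|R_N(z,\nu)|\le|\csc(\arg z-\psi)|\,|T_N| .
\end{equation}
Condition \eqref{cond} holds for all complex $\nu$ with $|\nu|\le\frac{\sqrt3}2N$, all real $\nu$ with $|\nu|<h$, and all imaginary $\nu$ with $|\nu|^2\le N^2-\frac14$.
\end{theorem}

The range of $\nu$ is close to the largest possible, since \eqref{csc} fails as soon as $|\nu|\ge N+\frac32$ (Proposition~\ref{prop52}).

Our last two theorems cover the Stokes line. Let $\Psi=\Gamma'/\Gamma$ and, for $|\sigma|<N$, put
\[
\lambda=\frac{2N\sqrt{N^2-\sigma^2}}{N^2+|\nu|^2}-1,\qquad
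\omega=\Im\big(\Psi(h+\nu)+\Psi(h-\nu)\big),\qquad
S(x)=\frac1x\sqrt{\frac\pi2\Big(hx+\frac34\Big)}.
\]
We have $\lambda>0$ for all complex $\nu$ with $|\nu|\le\frac23N$ and for all imaginary $\nu$ with $|\nu|<N$.

\begin{theorem}\label{thm4}
Let $N$ be a positive integer and let $\nu$ be a complex number such that $|\Re\nu|<N$ and $\lambda>0$. Suppose that $|\arg z|<\frac{3\pi}2$ and that $\phi=|\arg z-\omega|<\pi+\lambda$. Then
\begin{equation}\label{stokes}
|R_N(z,\nu)|\le\bigg(1+\int_0^{\infty}\frac{\sinh(\phi t)}{\sinh(\pi t)}\,e^{-\lambda(\sqrt{h^2+t^2}-h)}dt\bigg)|T_N| .
\end{equation}
The integral is at most $S(\lambda)$ if $\phi\le\pi$. If $\phi>\pi$, it is at most $2(\lambda/\lambda')e^{(\lambda-\lambda')h}S(\lambda')$, where $\lambda'=\sqrt{\lambda^2-(\phi-\pi)^2}$. When $|\nu|\le\frac12N$, these estimates cover the whole sector $|\arg z|\le\pi$.
\end{theorem}

\begin{theorem}\label{thm5}
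Let $N$ be a positive integer and let $\nu$ be real, $|\nu|<h$. Then, for $|\arg z|\le\pi$,
\begin{equation}\label{real}
|R_N(z,\nu)|\le\bigg(1+\sqrt{\frac\pi2\Big(p+\frac{15}4\Big)}\,\bigg)|T_N|,\qquad p=N\,\frac{h^2-\nu^2}{N^2+\nu^2-\frac14}.
\end{equation}
\end{theorem}

If $N\to\infty$ and $\nu/N\to\mu\in(-1,1)$, the constant in \eqref{real} is asymptotic to $\sqrt{(1-\mu^2)/(1+\mu^2)}$ times the constant $1+\chi(h)$ in \eqref{nemes}. We shall see that this is the true asymptotic value.

Several of our tools are classical. Taylor's formula has been used in this problem since Hankel \cite[\S7.2]{Watson}. Lemma~\ref{sonin} is a complex version of Sonin's argument \cite[\S7.31]{Szego}, and Lemma~\ref{expo} begins with an integral equation in the manner of Weber and Olver. For error estimates by Mellin--Barnes integrals, see \cite{PK}. For positive $z$, the bound \eqref{main} can also be deduced from \eqref{borel} below and the known boundedness of the Jacobi functions in a strip \cite{FK}. For $N=0$ and imaginary order, related estimates for the Hankel functions follow from Nicholson's integral \cite[Appendix A.2]{DN}. Our main new steps are an interpolation in the parameters of the confluent hypergeometric function (Proposition~\ref{key}) and an energy identity for the Borel transform of the remainder (Lemma~\ref{energy}).

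Section~\ref{sec2} collects the representations of the remainder. Theorems~\ref{thm1} and \ref{thm2} are proved in Section~\ref{sec3}, and Theorems~\ref{thm3}--\ref{thm5} in Section~\ref{sec4}. Section~\ref{sec5} examines the sharpness of the results and states what is left open.

\section{Proof of the representations for the remainder term}\label{sec2}

For complex $a$, $b$ and $|\arg w|<\frac{3\pi}2$, let
\[
f(a,b;w)=w^aU(a,a-b+1,w),
\]
where $U$ is the confluent hypergeometric function of the second kind. We need the following standard facts \cite[\S\S13.2--13.4, 13.6, 13.7]{NIST}. The function $f$ is entire and symmetric in $a$ and $b$. It satisfies $f=1-ab/w+\mathcal O(w^{-2})$ as $w\to\infty$ in closed subsectors, and
\[
K_\nu(z)=\Big(\frac\pi{2z}\Big)^{\frac12}e^{-z}f\big(\tfrac12+\nu,\tfrac12-\nu;2z\big).
\]
With $D=-w\,d/dw$, we have
\begin{gather}
Df(a,b;w)=-\frac{ab}w\,f(a+1,b+1;w)=a\big(f(a+1,b;w)-f(a,b;w)\big),\label{contig}\\
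D^2f+(a+b+w)Df+abf=0.\label{ode}
\end{gather}
If $\Re a>0$ and $|\arg w|<\pi$, then
\begin{equation}\label{laplace}
f(a,b;w)=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}e^{-t}\Big(1+\frac tw\Big)^{-b}dt .
\end{equation}
If $0<\varepsilon<\min(\Re a,\Re b)$ and $|\arg w|<\frac{3\pi}2$, then
\begin{equation}\label{mbf}
f(a,b;w)=\frac1{2\pi i}\int_{\Re s=-\varepsilon}(a)_s(b)_s\Gamma(-s)w^{-s}ds .
\end{equation}

From now on, $w=2z$, $\alpha=h+\nu$ and $\beta=h-\nu$. Thus $\alpha\beta=q$ and $\alpha+\beta=2N+1$. Let $\varrho_N$ be the probability measure $N(1-t)^{N-1}dt$ on $(0,1]$ if $N\ge1$, and the unit mass at $1$ if $N=0$. Define
\begin{equation}\label{theta}
\theta(w)=\int f(\alpha,\beta;w/t)\,d\varrho_N(t),\qquad m(s)=\frac{(\alpha)_s(\beta)_s}{(N+1)_s},\qquad F(x)={}_2F_1(\alpha,\beta;N+1;-x).
\end{equation}

\begin{lemma}\label{reps}
For all $\nu$ and $|\arg w|<\frac{3\pi}2$, we have $R_N(z,\nu)=T_N\,\theta(w)$. If $|\sigma|<h$ and $\varepsilon>0$ is small, then
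\begin{equation}\label{mb}
\theta(w)=\frac1{2\pi i}\int_{\Re s=-\varepsilon}m(s)\Gamma(-s)\Gamma(1+s)w^{-s}ds .
\end{equation}
If, in addition, $|\gamma|<\frac\pi2$ and $|\gamma-\arg w|<\pi$, then
\begin{equation}\label{borel}
\theta(w)=\int_0^{\infty e^{i\gamma}}e^{-t}F(t/w)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{contig}, the $n$th derivative of $t\mapsto f(\frac12+\nu,\frac12-\nu;w/t)$ is
\[
n!\,T_n\,f\big(n+\tfrac12+\nu,n+\tfrac12-\nu;w/t\big),
\]
which tends to $n!\,T_n$ as $t\to0+$. Taylor's formula on $[0,1]$ gives the first assertion. Inserting \eqref{mbf} into \eqref{theta} and using $\int t^sd\varrho_N(t)=\Gamma(1+s)/(N+1)_s$, we obtain \eqref{mb}. Finally, we insert Barnes' integral \cite[15.6.6]{NIST}
\[
F(x)=\frac1{2\pi i}\int_{\Re s=-\varepsilon}m(s)\Gamma(-s)x^sds,\qquad|\arg x|<\pi,
\]
into the right-hand side of \eqref{borel}. Integration in $t$ produces the factor $\Gamma(1+s)$, and we recover \eqref{mb}. Both double integrals converge absolutely by Stirling's formula.
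\end{proof}

\section{Proof of the error bounds in half-planes}\label{sec3}

We use the Phragm\'en--Lindel\"of principle in the following forms \cite[\S5.6]{Titchmarsh}. Let $g$ be analytic in a closed sector of opening less than $\pi$, except possibly at the vertex $0$, and let $g(\zeta)=\mathcal O(e^{C|\zeta|})$ throughout. If $|g|\le1$ on the two boundary rays, then $|g|\le1$ in the sector. The same holds in a strip, where growth $\mathcal O(e^{C|\zeta|^2})$ is allowed.

We first treat two special configurations of the parameters.

\begin{lemma}\label{sonin}
If $ab>0$, $\Re(a+b)\ge0$ and $|\arg w|\le\frac\pi2$, then $|f|^2+|Df|^2/(ab)\le1$.
\end{lemma}

\begin{proof}
Call the left-hand side $V$, and put $w=w_0e^{-s}$ with $s$ real, so that $D=d/ds$. By \eqref{ode},
\[
\frac{dV}{ds}=-\frac2{ab}\,\Re(a+b+w)\,|Df|^2\le0 .
\]
By \eqref{contig}, $V\to1$ as $s\to-\infty$.
\end{proof}

\begin{lemma}\label{onereal}
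If $a>0$, $\Re b>0$ and $|\arg w-\arg b|\le\frac\pi2$, then $|f(a,b;w)|\le1$.
\end{lemma}

\begin{proof}
For $t>0$, we have
\[
b\log\Big(1+\frac tw\Big)=\int_0^1\Big(\frac w{bt}+\frac sb\Big)^{-1}ds .
\]
The integrand has positive real part for $s>0$. Hence $|(1+t/w)^{-b}|\le1$, and the claim follows from \eqref{laplace}.
\end{proof}

The general case is obtained by interpolating between these two.

\begin{proposition}\label{key}
Suppose that $\Re a>0$, $\Re b>0$ and $\Im a\cdot\Im b\le0$. Then $|f(a,b;w)|\le1$ whenever $|\arg w-\arg a-\arg b|\le\frac\pi2$.
\end{proposition}

\begin{proof}
By symmetry and complex conjugation, we may assume that $\gamma=\arg b\in[0,\frac\pi2)$ and $-\gamma\le\arg a\le0$. Put $u=ab/w$, so that $|\arg u|\le\frac\pi2$. Keeping $b$ and $u$ fixed, consider
\[
g(\zeta)=f(\zeta,b;\zeta b/u),\qquad-\gamma\le\arg\zeta\le0 .
\]
On the ray $\arg\zeta=0$, we have $|g|\le1$ by Lemma~\ref{onereal}. On the ray $\arg\zeta=-\gamma$, the product $\zeta b$ is positive and $\arg(\zeta b/u)=-\arg u$. Hence $|g|\le1$ there by Lemma~\ref{sonin}.

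Throughout the sector, $|\arg(\zeta b/u)|\le\frac\pi2+\gamma$. Therefore $|1+tu/(\zeta b)|\ge\cos\gamma$ for $t>0$, and \eqref{laplace} gives
\[
|g(\zeta)|\le\frac{e^{\pi|\Im b|}}{(\cos\gamma)^{\Re b}}\,\frac{\Gamma(\Re\zeta)}{|\Gamma(\zeta)|}.
\]
The last quotient is bounded near $\zeta=0$, and it is $\mathcal O(e^{C|\zeta|})$ by Stirling's formula. The Phragm\'en--Lindel\"of principle now yields $|f(a,b;w)|=|g(a)|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $|\sigma|<h$. Then $\alpha$ and $\beta$ have positive real parts and opposite imaginary parts, and $\arg\alpha+\arg\beta=\psi$. If $|\arg w-\psi|\le\frac\pi2$, Proposition~\ref{key} applies to the integrand in \eqref{theta}, and so $|\theta(w)|\le1$. The case $|\sigma|=h$ follows by continuity, with $\arg w-\psi$ held fixed; if $q=0$, then $\theta\equiv1$.

For the converse, note that $a_N(\nu)\ne0$ and $q\ne0$. If $|\sigma|>h$, the behaviour of $K_\nu$ at the origin \cite[10.30.2]{NIST} shows that $|R_N|$ is of exact order $|z|^{\frac12-|\sigma|}$ as $z\to0$ along the ray. This contradicts \eqref{main}, so $|\sigma|\le h$. As $z\to\infty$, \eqref{ratio} gives
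\[
|\theta(w)|=1-\Re\frac q{(N+1)w}+\mathcal O(|w|^{-2}).
\]
Hence $\cos(\varphi-\psi)\ge0$. Since $|\varphi-\psi|<\frac{3\pi}2$, this means that $|\varphi-\psi|\le\frac\pi2$.
\end{proof}

For Theorem~\ref{thm2}, we need two more lemmata. Note that $d$ is the distance from $q$ to $[0,\infty)$.

\begin{lemma}\label{expo}
For all $\nu$ and $|\arg w|\le\frac\pi2$, we have $|f(\alpha,\beta;w)|\le e^{d/|w|}$.
\end{lemma}

\begin{proof}
Write $f(w)=f(\alpha,\beta;w)$. Equation \eqref{ode} is equivalent to $(e^{-w}w^{-2N}f')'=-qe^{-w}w^{-2N-2}f$. Integration along a horizontal half-line gives
\[
f'(w)=q\int_0^\infty e^{-t}\frac{w^{2N}}{(w+t)^{2N+2}}f(w+t)\,dt .
\]
Let $M(r)$ be the supremum of $|f(w)|$ over $|w|\ge r$, $|\arg w|\le\frac\pi2$; it is finite for $r>0$. Since $|w+t|\ge|w|$, we have $|f'(w)|\le|q|M(|w|)/|w|^2$. Integrating along rays, we find that $M(r)\le1+|q|\int_r^\infty M(t)t^{-2}dt$. By Gronwall's inequality,
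\begin{equation}\label{gron}
|f(w)|\le e^{|q|/|w|}.
\end{equation}
This proves the lemma when $\Re q\le0$.

Now fix $w$. Being even and entire in $\nu$, $f$ is an entire function of $q$, and it is of exponential type by \eqref{gron}. Consider $fe^{\pm iq/|w|}$ in the quadrant $\Re q\ge0$, $\pm\Im q\ge0$. Its modulus is at most $1$ on the real half-axis by Lemma~\ref{sonin}, and on the imaginary half-axis by \eqref{gron}. Hence $|f|\le e^{|\Im q|/|w|}=e^{d/|w|}$ in both quadrants.
\end{proof}

\begin{lemma}\label{ninelem}
If $|\sigma|\le h$ and $|\arg w|\le\frac\pi2$, then $|f(\alpha,\beta;w)|\le9^{|\sigma|}$.
\end{lemma}

\begin{proof}
We may assume that $\sigma\ge0$. Fix $w$ and consider $9^{-\nu}f(h+\nu,h-\nu;w)$ in the strip $0\le\sigma\le h$. Its growth is controlled by \eqref{gron}, and on $\sigma=0$ its modulus is at most $1$ by Lemma~\ref{sonin}. It therefore suffices to treat $\nu=h+i\tau$.

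In this case $d=2h|\tau|$. If $|\tau|\le|w|$, Lemma~\ref{expo} gives $|f|\le e^{2h}<9^h$. If $|\tau|>|w|$, put $f_j=f(j+i\tau,-i\tau;w)$ and $g_j=Df_j/\tau$. Then $|f_0|,|g_0|\le1$ by Lemma~\ref{sonin}. From \eqref{contig} and \eqref{ode},
\[
f_{j+1}=f_j+\frac\tau{j+i\tau}\,g_j,\qquad g_{j+1}=if_j-\frac{w-i\tau}{j+i\tau}\,g_j .
\]
Thus $\max(|f_j|,|g_j|)\le3^j$, and $|f(\alpha,\beta;w)|=|f_{2N+1}|\le9^h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Since $\int e^{xt}d\varrho_N(t)=E_N(x)$, the bounds \eqref{allnu} and \eqref{nine} follow by inserting Lemmas~\ref{expo} and \ref{ninelem} into \eqref{theta}.

To prove optimality, fix $x>0$, let $\nu\to+\infty$ through halves of odd integers, and take $z=d/(2x)$ with $d=\nu^2-h^2$. The expansion then terminates and is exact, so $R_N/T_N=\sum_{n\ge0}T_{N+n}/T_N$. Each term is non-negative, and by \eqref{ratio} the $n$th term tends to $x^n/(N+1)_n$. Hence $\liminf R_N/T_N\ge E_N(x)$.
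\end{proof}

\section{Proof of the error bounds up to the Stokes line}\label{sec4}

We begin with a bound for the function $F$ defined in \eqref{theta}.

\begin{lemma}\label{energy}
Under the hypotheses of Theorem~\ref{thm3}, $|F(x)|\le1$ whenever $qx$ is purely imaginary.
\end{lemma}

\begin{proof}
Write $1/q=\xi+i\eta$ and $\rho=2N+1$. Then $\xi>0$, and \eqref{cond} is equivalent to
\begin{equation}\label{cond2}
(N+1)^2\eta^2\le4\xi(N\rho\xi-1).
\end{equation}
For real $s$, put $y(s)=F(\pm ie^s/q)$. The hypergeometric equation becomes
\[
y''+Ny'=\mp ie^s\big(y+(\xi+i\eta)(\rho y'+y'')\big).
\]
Consequently,
\[
\Re\Big[\big(y+(\xi+i\eta)(\rho y'+y'')\big)\,\overline{(y''+Ny')}\Big]=0 .
\]
We expand this using $\Re(y\overline{y''})=\frac12(|y|^2)''-|y'|^2$ and $\Re(y''\overline{y'})=\frac12(|y'|^2)'$. The result is
\[
\tfrac12W'+\xi|y''|^2+(N+1)\eta\,\Im(y''\overline{y'})+(N\rho\xi-1)|y'|^2=0,
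\]
where
\[
W=(|y|^2)'+N|y|^2+(3N+1)\xi|y'|^2 .
\]
By \eqref{cond2}, the three terms following $\frac12W'$ have a non-negative sum, so $W$ is non-increasing. As $s\to-\infty$, we have $y\to1$ and $y'\to0$, whence $W\le N$. In particular, $(|y|^2)'+N|y|^2\le N$. Thus $e^{Ns}(|y|^2-1)$ is non-increasing, and it tends to $0$ as $s\to-\infty$. It follows that $|y|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that $\frac\pi2<\pm(\arg w-\psi)<\pi$, and take $\gamma=\arg w-\psi\mp\frac\pi2$ in \eqref{borel}. Then $|\gamma|<\frac\pi2$ and $|\gamma-\arg w|\le|\psi|+\frac\pi2<\pi$. On the path of integration $qt/w$ is purely imaginary. By Lemma~\ref{energy}, $|\theta(w)|\le\sec\gamma=|\csc(\arg w-\psi)|$.

It remains to verify \eqref{cond} in the three cases listed. For real or imaginary $\nu$ it reduces to $q\le N(2N+1)$, that is, to $\nu^2\ge\frac14-N^2$. Now let $|\nu|^2\le\frac34N^2$, and put $n=N/h\in[\frac23,1)$, $k=\frac34n^2$ and $X+iY=h^2/q$. Then \eqref{cond2} reads
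\[
(2-n)^2Y^2\le4X(2nX-1).
\]
The point $X+iY=(1-\nu^2/h^2)^{-1}$ lies in the closed disc with diameter $[\frac1{1+k},\frac1{1-k}]$. Since $1+k\le2n$ and $1-k\ge\frac14$, we obtain
\[
Y^2\le\Big(X-\frac1{1+k}\Big)\Big(\frac1{1-k}-X\Big)\le\Big(X-\frac1{2n}\Big)\frac{2kX}{1-k}\le3nX(2nX-1).
\]
As $3n(2-n)^2\le\frac{32}9<4$, the proof is complete.
\end{proof}

To reach the Stokes line, we compare $\theta(w)$ with its value on a ray covered by Theorem~\ref{thm1}.

\begin{lemma}\label{compare}
Let $|\sigma|<h$, let $\varphi_0$ be real with $|\varphi_0-\psi|\le\frac\pi2$, and let $w=re^{i\varphi}$ with $|\varphi|<\frac{3\pi}2$. Then
\begin{equation}\label{diff}
\theta(w)=\theta(re^{i\varphi_0})+i\int_{-\infty}^\infty m(it)\,r^{-it}\,\frac{e^{\varphi t}-e^{\varphi_0t}}{2\sinh(\pi t)}\,dt .
\end{equation}
If $|m(it)|\le e^{-\varphi_0t}M(|t|)$ for all real $t$, then
\begin{equation}\label{diffbound}
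|\theta(w)|\le1+\int_0^\infty\frac{\sinh(|\varphi-\varphi_0|t)}{\sinh(\pi t)}\,M(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Subtract the two instances of \eqref{mb} and use $\Gamma(-s)\Gamma(1+s)=-\pi/\sin(\pi s)$. The pole at $s=0$ cancels, so the contour can be moved to the imaginary axis. This gives \eqref{diff}. For \eqref{diffbound}, we use $|\theta(re^{i\varphi_0})|\le1$ and the identity $|e^x-1|+|e^{-x}-1|=2\sinh|x|$.
\end{proof}

The majorants $M$ below lead to the following integral, in which $x,\ell>0$:
\begin{equation}\label{Iest}
I(x,\ell)=\int_0^\infty e^{-x(\sqrt{\ell^2+t^2}-\ell)}dt=\frac1x\int_0^\infty\sqrt{v^2+2x\ell v}\,e^{-v}dv\le\frac1x\sqrt{\frac\pi2\Big(x\ell+\frac34\Big)}.
\end{equation}
The last step is the Cauchy--Schwarz inequality with weight $v^{1/2}e^{-v}$. We also put $L_a(t)=\log|(a)_{it}|$. Then
\[
\log|m(it)|=L_\alpha(t)+L_\beta(t)-L_{N+1}(t),\qquad L_a'(t)=-\Im\Psi(a+it),\qquad L_a''(t)=-\Re\Psi'(a+it).
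\]
For $a,t>0$, we have $-L_a'(t)=\sum_{k\ge0}t/((a+k)^2+t^2)$. This is decreasing in $a$, and comparison with an integral gives
\begin{equation}\label{arct}
-L_{a+1}'(t)\le\arctan(t/a)\le-L_a'(t).
\end{equation}

\begin{lemma}\label{major}
Under the hypotheses of Theorem~\ref{thm4}, $|m(it)|\le e^{-\omega t}e^{-\lambda(\sqrt{h^2+t^2}-h)}$ for all real $t$.
\end{lemma}

\begin{proof}
Let $\Re\zeta=N$. By the inequality of arithmetic and geometric means,
\[
\Re\Big(\frac1{\zeta+\nu}+\frac1{\zeta-\nu}\Big)=\frac{N+\sigma}{|\zeta+\nu|^2}+\frac{N-\sigma}{|\zeta-\nu|^2}\ge\frac{2\sqrt{N^2-\sigma^2}}{|\zeta|^2+|\nu|^2}\ge(1+\lambda)\,\Re\frac1\zeta .
\]
The function $\Psi'(\zeta+\frac12)$ is bounded for $\Re\zeta\ge0$. By the reflection formula, its real part at $\zeta=iy$ is $\pi^2/(2\cosh^2(\pi y))$. Poisson's formula therefore gives the known representation
\[
\Re\Psi'\big(\zeta+\tfrac12\big)=\frac\pi2\int_{-\infty}^\infty\Re\Big(\frac1{\zeta+iy}\Big)\frac{dy}{\cosh^2(\pi y)},\qquad\Re\zeta>0 .
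\]
Combining these facts, we find that $L_\alpha''+L_\beta''\le(1+\lambda)L_h''$. Thus $L_\alpha(t)+L_\beta(t)+\omega t-(1+\lambda)L_h(t)$ is concave. It vanishes at $t=0$ together with its derivative, and so it is non-positive. Since $L_{N+1}\ge L_h$, we obtain $\log|m(it)|\le-\omega t+\lambda L_h(t)$. Finally, $L_h$ is even, and for $t>0$ we have $-L_h'(t)\ge\arctan(t/h)\ge t/\sqrt{h^2+t^2}$ by \eqref{arct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The series for $\Psi$ gives
\begin{equation}\label{omega}
\omega=\sum_{k=0}^\infty\frac\tau{|\alpha+k|^2}-\sum_{k=0}^\infty\frac\tau{|\beta+k|^2}=-\Im(\nu^2)\sum_{k=0}^\infty\frac{2(h+k)}{|(h+k)^2-\nu^2|^2}.
\end{equation}
Since $\Re\alpha,\Re\beta>\frac12$, each of the first two sums has modulus at most $\frac\pi2\tanh(\pi|\tau|)$. They have the same sign, so $|\omega|<\frac\pi2$. Moreover, $\omega$ and $\psi$ both have the sign of $-\Im(\nu^2)$. Hence $|\omega-\psi|<\frac\pi2$, and Lemmas~\ref{compare} and \ref{major} with $\varphi_0=\omega$ give \eqref{stokes}.

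If $\phi\le\pi$, the integral is at most $I(\lambda,h)\le S(\lambda)$. If $\phi=\pi+\delta$ with $0<\delta<\lambda\le1$, then
\begin{equation}\label{kernel}
\frac{\sinh(\phi t)}{\sinh(\pi t)}=\cosh(\delta t)+\coth(\pi t)\sinh(\delta t)\le2\cosh(\delta t).
\end{equation}
Write $\lambda=\lambda'\cosh v_0$, $\delta=\lambda'\sinh v_0$ and $t=h\sinh v$. Then
\[
\int_{-\infty}^\infty e^{\delta t-\lambda(\sqrt{h^2+t^2}-h)}dt=he^{\lambda h}\int_{-\infty}^\infty e^{-\lambda'h\cosh(v-v_0)}\cosh v\,dv=\frac{2\lambda}{\lambda'}\,e^{(\lambda-\lambda')h}I(\lambda',h),
\]
and \eqref{Iest} gives the second estimate.

Finally, let $|\nu|\le\frac12N$. The function $2x/(x^2-|\nu|^2)^2$ is convex for $x\geq N$, so the last sum in \eqref{omega} is at most its integral over $[N,\infty)$. Hence
\[
|\omega|\le\frac{|\nu|^2}{N^2-|\nu|^2}\le\frac13<\frac{4\sqrt3}5-1\le\lambda,
\]
and $\phi<\pi+\lambda$ whenever $|\arg z|\le\pi$.
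\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
Here $\alpha,\beta>0$, and $|m(it)|$ is even in $t$. For $t>0$, \eqref{arct} gives
\[
-\frac d{dt}\log|m(it)|\ge\Theta:=\arctan\frac t\alpha+\arctan\frac t\beta-\arctan\frac tN .
\]
Put $B=N(2N+1)-q=N^2+\nu^2-\frac14>0$, so that $Nq=Bp$. The angle $\Theta$ is the argument of
\[
(\alpha+it)(\beta+it)(N-it)=Bp+(N+1)t^2+it(B+t^2).
\]
Thus $0<\Theta<\frac\pi2$, and $t\cot\Theta$ is the mean of $p$ and $N+1$ with weights $B$ and $t^2$. If $p\ge N+1$, then $t\cot\Theta\le p$. If $p<N+1$, then $q<N(N+1)$ and so $B>N^2$. In this case, by convexity,
\[
(t\cot\Theta)^2\le p^2+(N+1)^2t^2/B\le p^2+4t^2 .
\]
In both cases $\Theta\ge\sin\Theta\ge t/\sqrt{p^2+5t^2}$, and therefore
\begin{equation}\label{majreal}
|m(it)|\le\exp\big(-\tfrac15(\sqrt{p^2+5t^2}-p)\big).
\end{equation}
Lemma~\ref{compare} with $\varphi_0=0$ gives $|\theta(w)|\le1+I(1/\sqrt5,p/\sqrt5)$. Now \eqref{real} follows from \eqref{Iest}.
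\end{proof}

\section{Discussion}\label{sec5}

To illustrate the gain, take $N=10$, $\nu=10i$, $|z|=20$ and $|\arg z|\le\frac\pi2$. The factor multiplying $|T_N|$ exceeds $6000$ in \eqref{nemes} and is about $300$ in \eqref{olver}. In \eqref{main} it is $1$. The optimality of \eqref{main} and \eqref{allnu} has already been proved. We now show that restrictions like those in our other results cannot be avoided.

First, the factor $G$ cannot be removed from \eqref{nemes} on any ray in the left half-plane, even at the cost of a constant depending on $N$ and the ray.

\begin{proposition}\label{prop51}
Fix $N\ge0$ and $\frac\pi2<\varphi\le\pi$. Then $R_N(z,i\tau)/T_N$ is unbounded on the set $\tau\in\mathbb R$, $\arg z=\varphi$.
\end{proposition}

\begin{proof}
Suppose that $|\theta|\le C$ on this set. By conjugation, the same holds for $\arg w=-\varphi$. For each $\tau$, $\theta$ tends to $1$ at infinity and, by \eqref{mb}, to $0$ at the origin. The maximum principle gives $|\theta|\le C$ for $|\arg w|\le\varphi$.

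Put $w=q/x$ and let $\tau\to\infty$. Then $T_{N+n}/T_N\to(-x)^n/(N+1)_n$. For $x>0$, Theorem~\ref{thm1} shows that $\theta(q/x)$ differs from $\sum_{n<k}T_{N+n}/T_N$ by at most $|T_{N+k}/T_N|$, for every $k$. Hence $\theta(q/x)\to E_N(-x)$ for $x>0$. By Vitali's theorem, $|E_N(-x)|\le C$ for $|\arg x|<\varphi$. This is impossible, since $E_N(-x)$ grows exponentially on rays in the left half-plane.
\end{proof}

Next, Theorem~\ref{thm3} holds for $|\nu|\le\frac{\sqrt3}2N$ and, on the imaginary axis, up to $|\nu|^2=N^2-\frac14$. Little more is possible.

\begin{proposition}\label{prop52}
Suppose that $|\sigma|\le h$, that $2\nu$ is not an odd integer, and that \eqref{csc} holds for all $z$ with $\frac\pi2<|\arg z-\psi|<\pi$. Then $|q-(N+1)^2|\le(N+1)^2$. In particular, $|\nu|<N+\frac32$.
\end{proposition}

\begin{proof}
Put $c=N+1$ and $u=q/(cw)$. By \eqref{ratio}, as $u\to0$,
\[
\frac1{\theta(w)}=1+u+(1-A)u^2+\mathcal O(u^3),\qquad A=\frac c{c+1}\Big(1+\frac{2c}q\Big).
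\]
Take $u=ie^{i\delta}\sin\delta$ with $\delta\to0+$, so that $1+u=e^{i\delta}\cos\delta$. Then
\[
|1/\theta|=\cos\delta+(\Re A-1)\delta^2+\mathcal O(\delta^3),
\]
while \eqref{csc} says that $|1/\theta|\ge\cos\delta$. Hence $\Re A\ge1$. This is equivalent to $\Re(1/q)\ge1/(2c^2)$, that is, to $|q-c^2|\le c^2$. It follows that $|\nu|^2\le2c^2-h^2<(N+\frac32)^2$.
\end{proof}

The cosecant in \eqref{csc} is asymptotically attained. Indeed, fix $u$ with $\frac\pi2<|\arg u|<\pi$, put $w=q/((N+1)u)$, and let $N\to\infty$ with $|\nu|\le\frac{\sqrt3}2N$. The hypergeometric series shows that $F(t/w)\to e^{-ut}$. By \eqref{borel}, Lemma~\ref{energy} and dominated convergence, $\theta(w)\to1/(1+u)$. The maximum of $1/|1+u|$ over $|u|$ is $|\csc(\arg u)|$.

We turn to the Stokes line.

\begin{proposition}\label{prop53}
Let $N\to\infty$ with $\nu/N\to\mu$ and $N^{1/2}(\phi-\pi)\to\gamma\ge0$, where $\phi=|\arg z-\omega|$ and $|\mu|<1$. Assume either that $\Re\mu=0$, or that $\nu$ is real and $\phi=\pi$. Choose $|z|$ so that $\log|2z|=\Re(\Psi(\alpha)+\Psi(\beta)-\Psi(N+1))$. Then
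\[
|\theta(2z)|\sim N^{\frac12}\int_0^\infty e^{\gamma v-\kappa v^2/2}dv,\qquad\kappa=\frac{1+\mu^2}{1-\mu^2}.
\]
The factor in \eqref{stokes} in the first case, and that in \eqref{real} in the second, is asymptotic to the same quantity.
\end{proposition}

\begin{proof}
In \eqref{diff}, take $\varphi_0=\omega$ and $t=N^{1/2}v$. For fixed $v$, Taylor's formula gives
\[
\log\big(m(it)r^{-it}e^{\omega t}\big)=-\tfrac12t^2\big(\Psi'(\alpha)+\Psi'(\beta)-\Psi'(N+1)\big)+\mathcal O(|t|^3N^{-2})\to-\tfrac12\kappa v^2 .
\]
The remaining factor $(e^{(\varphi-\omega)t}-1)/(2\sinh(\pi t))$ has constant sign. Its modulus tends to $e^{\gamma|v|}$ on one half of the $v$-axis and to $0$ on the other.

By \eqref{kernel}, this modulus is at most $2e^{(\gamma+1)|v|}$ for large $N$. In the first case $\lambda\to\kappa>0$, and Lemma~\ref{major} gives
\[
|m(it)|e^{\omega t}\le\exp\big(-\lambda v^2/(3+N^{-1/2}|v|)\big).
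\]
Dominated convergence therefore applies, both to \eqref{diff} and to the integral in \eqref{stokes}. In the second case the modulus is at most $1$, we use \eqref{majreal} as the majorant, and $p\sim N/\kappa$.
\end{proof}

Suppose, in particular, that $\nu=o(N)$. Then $\omega=-(1+o(1))\Im(\nu^2)/N^2$ by \eqref{omega}. Theorem~\ref{thm4} and Proposition~\ref{prop53} now show that
\[
\sup_{|\arg z|\le\pi}|\theta(2z)|\sim\Big(\frac{\pi N}2\Big)^{\frac12}\quad\text{if and only if}\quad\Im(\nu^2)=o(N^{3/2}).
\]
By contrast, $\log G\sim\tau^2/N$ in this range, so \eqref{nemes} yields this constant only when $\Im\nu=o(N^{1/2})$.

Some questions remain open. We have not found the exact set of orders for which \eqref{csc} holds, nor the best bound independent of $\Im\nu$ in place of \eqref{nine}. Outside the two half-planes, and for orders not covered by Theorems~\ref{thm3}--\ref{thm5}, we have only the non-elementary estimate provided by Lemma~\ref{compare}. Also, Theorems~\ref{thm4} and \ref{thm5} are sharp only asymptotically; for small $N$ or small $|\nu|$, the bound \eqref{nemes} can be the better one near the Stokes line.

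\appendix

\section{Bounds for the other remainder terms}\label{appA}

We use the relations given in \cite[Sections 1 and 5, and Appendix A]{Nemes}. The remainders for $H_\nu^{(1)}(z)$ and $H_\nu^{(2)}(z)$ are $R_N(ze^{-\pi i/2},\nu)$ and $R_N(ze^{\pi i/2},\nu)$, and those for $I_\nu(z)$ are of the form $R_N(ze^{\mp\pi i},\nu)$ and $R_N(z,\nu)$. All our theorems apply to them directly. For example, if $|\Re\nu|\le h$, the error in the expansion of $H^{(1)}_\nu(z)$ is at most the first neglected term for $\psi\le\arg z\le\psi+\pi$.

The remainders $R_N^{(J)}$ of the even and odd series in the expansions of $J_\nu(z)$ and $Y_\nu(z)$ satisfy
\[
2|R_N^{(J)}(z,\nu)|\le|R_N(ze^{\pi i/2},\nu)|+|R_N(ze^{-\pi i/2},\nu)| .
\]
If $|\Re\nu|\le h$ and $z>0$, then Theorem~\ref{thm1} applies to one of the two terms and Theorem~\ref{thm2} to the other. Thus
\[
|R_N^{(J)}(z,\nu)|\le\frac12\Big(1+E_N\Big(\frac{|\Im(\nu^2)|}{2z}\Big)\Big)\frac{|a_N(\nu)|}{z^N}.
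\]
For imaginary order the factor equals $1$. Similarly, under the hypotheses of Theorem~\ref{thm3},
\[
|R_N^{(J)}(z,\nu)|\le\frac{1+\sec(\arg z-\psi)}2\,\frac{|a_N(\nu)|}{|z|^N},\qquad|\arg z-\psi|<\frac\pi2 .
\]

Finally, the remainder for $K_\nu'(z)$ is $\frac12(R_N(z,\nu+1)+R_N(z,\nu-1))$, so each theorem gives a bound for it as well. In particular, for $z>0$ and $|\Re\nu|\le N-\frac12$, its modulus is at most $\frac12(|a_N(\nu+1)|+|a_N(\nu-1)|)z^{-N}$.

\end{document}
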